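\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\sect}[1]{\par\bigskip\bigskip
  \centerline{\large\bf\boldmath #1}\par\nopagebreak\medskip}
\newcommand{\num}[2]{\par\bigskip{\bf\boldmath (#1) #2.}\ }
\newcommand{\pf}{\par\medskip{\bf Proof.}\ }
\newcommand{\qed}{{\bf q.e.d.}}

\begin{document}

\title{Quaternions and conics on prime Fano threefolds of genus 9}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
Iliev proved that the conics on a general prime Fano threefold $X$ of
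genus $9$ form a ruled surface over the dual plane quartic, and that this
is the surface $\PP(F)$ from which Mukai obtains $X$ as a Brill--Noether
locus. We give a short proof. The linear equations of $X$ in the
lagrangian grassmannian define skew products on $\C^6$, which along the
quartic induce the bracket of $\fsl(F)$. The points of $X$ are
subalgebras, and one formula attaches to each of them its rank $2$ bundle.
}
\end{abstract}

\sect{\S 1. Introduction}

A {\it prime Fano threefold of genus $9$} is a smooth complex projective
threefold $X$ such that $-K_X$ is an ample generator of $\Pic X$ and
$(-K_X)^3=16$. Mukai found two constructions of these threefolds.

The first starts from a ruled surface $S=\PP(F)$ over a smooth plane
quartic $C$ with canonical bundle $K$. The {\it invariant} of $S$ is the
least self-intersection number of a section. If it equals $3$, then by
\cite[Theorem 9.1]{M3} the locus
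$$
X_S=M_C(2,K:3F)=\{E \mbox{ stable of rank }2:\
\det E\cong\det F\otimes K,\ \dim\Hom(F,E)\ge 3\}
$$
is a smooth Fano threefold of index $1$ and genus $9$. Twisting $F$ does
not change it up to isomorphism, and it is called the {\it associate}
threefold of $S$.

The second uses the grassmannian $\Sigma\subset\PP^{13}$ of lagrangian
subspaces of a symplectic $6$-space. Every $X$ is cut out on $\Sigma$ by a
net of hyperplanes, and the net is unique up to the $21$-dimensional
symplectic group $Sp_3$; see \cite{M1}, \cite{M2}, and
\cite[Theorem 1.1]{BKM} for a complete proof. The hyperplanes of the net
that are tangent to $\Sigma$ form the {\it dual quartic} $C_X$.

Our purpose is a short proof of the two theorems of Iliev \cite{I} which
relate these constructions.

\medskip

{\bf A.} {\it For a general prime Fano threefold $X$ of genus $9$, the
Hilbert scheme $\cF(X)$ of conics on $X$ is a $\PP^1$-bundle over the
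smooth quartic $C_X$}: Theorem {\bf (3.4)}.

\medskip

{\bf B.} {\it A general $X$ is associate to exactly one ruled surface
$S^X\to C^X$, up to isomorphism, and $S^X\cong\cF(X)$. Consequently
$C^X\cong C_X$}: Theorem {\bf (5.5)}.

\medskip

Iliev proves {\bf B} by matching two families of sections, both indexed by
the lines on $X$. This needs Iskovskikh's double projection from a line,
Mukai's description of it by vector bundles, the Lange--Narasimhan theory
of minimal sections, and the trisecants of a space curve of degree $7$.
Iliev and Ranestad \cite{IR} develop this geometry further, and their
results include the statement of our Theorem {\bf (5.4)} for general $X$.
Brambilla and Faenzi \cite[Proposition 3.11]{BF} prove {\bf A} for every
smooth $X$, using the moduli of rank $2$ bundles on $X$ in the setting of
Kuznetsov's decomposition of the derived category \cite{K}. For the
comparison with the associate surface they refer to \cite{I} and
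\cite{M3}; see \cite[Remark 3.13]{BF}.

The proof of {\bf A} keeps Iliev's idea, which is to send a conic to its
vertex in $\PP^5$. The quadrics $Q_v$, the vertex conics and the vertex
surface all come from \cite{I}. We find the vertex by counting sections of
the dual tautological bundle, as in \cite[Lemma 3.7]{BF}, and the
remaining computation is one with the cross product on $\C^3$.

The proof of {\bf B} takes a different route. A hyperplane is a $3$-form,
hence a skew product on $\C^6$, and the points of $X$ are the lagrangian
subalgebras common to a net of such products. Along $C_X$ these algebras
have a quotient $\fsl_2$. The quotients form a bundle $\fsl(F)$, and
$\PP(F)$ is the vertex surface, see {\bf (4.1)}. We then write down an
isomorphism $X\to M_C(2,K:3F)$; the main step, Lemma {\bf (5.2)}, is the
multiplication table of the quaternions. No lines on $X$, birational
links or derived categories are used.

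Apart from standard facts on curves and vector bundles, we quote only the
two theorems of Mukai above, which are needed to state {\bf A} and
{\bf B}, and the classical normal forms {\bf (2.2)}. Projective spaces and
bundles parametrize lines.

\sect{\S 2. Hyperplane sections of the $Sp_3$-grassmannian as algebras}

\num{2.1}{Notation}
Let $V=\C^3\oplus\C^3$. We write its vectors as $v=(a,b)$, $v'=(a',b')$,
etc., and use the symplectic form
$$\alpha(v,v')=a\cdot b'-b\cdot a'.$$
Let $\cU$ be the tautological rank $3$ bundle on the variety $\Sigma$ of
lagrangian subspaces $U\subset V$. The Pl\"ucker bundle
$\cO(1)=\det\cU^*$ generates $\Pic\Sigma$. Its sections form the
$14$-dimensional space $W$ of {\it primitive} $3$-forms $\omega$, that is,
those with $\sum_i\omega(\,\cdot\,,e_i,f_i)=0$ for a symplectic basis
$e_i,f_i$ of $V$. For $\omega\ne0$ the hyperplane section
$H_\omega=\{U:\omega|_U=0\}$ is irreducible, since its class generates
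$\Pic\Sigma$.

\num{2.2}{Normal forms}
The tangent hyperplanes of $\Sigma$ form a quartic hypersurface
$\Delta\subset\PP(W)$, whose singular locus has dimension $9$. The
complement of $\Delta$ and the smooth locus $\Delta^\circ$ of $\Delta$ are
orbits of $Sp_3$, represented respectively by
\begin{align*}
\omega_1&=\det(a,a',a'')+\det(b,b',b''),\\
\omega_0&=\det(b,a',a'')+\det(a,b',a'')+\det(a,a',b'').
\end{align*}
See \cite[\S 5]{LM} or \cite[\S 2.4]{IR}.

\num{2.3}{The product}
For $\omega\in W$ define a skew product $*=*_\omega$ on $V$ by
$$\alpha(v*v',v'')=\omega(v,v',v'').$$
A lagrangian subspace is its own orthogonal, so
$$U\in H_\omega\iff U*U\subset U.$$
For the two normal forms one reads off
$$
v*_{\omega_1}v'=(b\times b',\,-a\times a'),\qquad
v*_{\omega_0}v'=(a\times a',\,-a\times b'-b\times a').
$$

\num{2.4}{Vertices}
For $v\neq0$, the zero scheme of the section $\alpha(v,\cdot)$ of $\cU^*$
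is $Q_v=\{U:v\in U\}$. It is the lagrangian grassmannian of $v^\perp/v$,
a smooth quadric threefold. It spans a space $\PP(N_v)=\PP^4$, where
$N_v\subset v\wedge\bigwedge^2v^\perp$.

Call $[v]\in\PP(V)$ a {\it vertex} of $\omega$ if $\omega|_{N_v}=0$. This
means that the $2$-form $\omega(v,\cdot,\cdot)$ on $v^\perp/v$ vanishes on
all lagrangian planes, so that it is a multiple of $\alpha$. As $\omega$
is primitive, the multiple must be zero (take $e_1=v$ in {\bf (2.1)}).
Hence
\begin{equation}\label{vertex}
[v]\mbox{ is a vertex of }\omega
\iff \omega(v,\cdot,\cdot)\wedge\alpha(v,\cdot)=0
\iff v*v^\perp\subset\C v .
\end{equation}

\num{2.5}{Lemma}
{\sl {\bf (i)} A form $[\omega]\notin\Delta$ has no vertex.

{\bf (ii)} The vertices of a form $[\omega]\in\Delta^\circ$ form a smooth
conic, whose plane $\PP(P)$ is lagrangian. One has $P*P=0$ and
$V*P\subset P$, and $V/P$ is a Lie algebra isomorphic to $\fsl_2$. Under
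$\alpha:P\cong(V/P)^*$, the conic is defined by the dual of the Killing
form. Some $U\in H_\omega$ satisfies $U\cap P=0$.}

\pf
By (\ref{vertex}), multiplication by a vertex $v=(a,b)$ has rank at most
$2$. The cross product with a nonzero vector has rank $2$.

For $\omega_1$ this forces $a=0$ or $b=0$. If $b=0$, then $v^\perp$
contains all the vectors $(a',0)$, and the products $(0,-a\times a')$ do
not all lie in $\C v$. The case $a=0$ is the same. This proves {\bf (i)}.

For $\omega_0$, multiplication by $v$ is block triangular with diagonal
blocks $\pm\,a\times(\cdot)$, so $a=0$. Then (\ref{vertex}) asks that
$b\times a'\in\C b$ whenever $a'\cdot b=0$. For such $a'$ we have
$b\times(b\times a')=-(b\cdot b)\,a'$, so the condition is $b\cdot b=0$.
Thus $P=\{a=0\}$, and the assertions on products are visible in
{\bf (2.3)}. The quotient $V/P$ is $(\C^3,\times)\cong\fsl_2$, whose
Killing form is a multiple of the dot product. Finally $U=\{b=0\}$ is a
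lagrangian subalgebra. \qed

\sect{\S 3. The vertex surface and the conics on $X$}

\num{3.1}{Good nets}
For a $3$-dimensional subspace $\Lambda\subset W$ put
$$
X=X(\Lambda)=\bigcap_{\omega\in\Lambda}H_\omega,\qquad
C=C_X=\PP(\Lambda)\cap\Delta .
$$
Call $\Lambda$ {\it good} if these schemes are a smooth threefold and a
smooth curve. A general $\Lambda$ is good, by Bertini's theorem and
{\bf (2.2)}. We fix a good $\Lambda$ until {\bf (5.5)}.

Then $C\subset\Delta^\circ$, $K=\cO_C(1)$ and $H^0(K)=\Lambda^*$. By the
Lefschetz theorem $\cO_X(1)=\cO_X(-K_X)$ generates $\Pic X$. So the degree
of any surface on $X$ is divisible by $16$.

\num{3.2}{The vertex surface}
The scheme
$$I=\{([\omega],[v]):\omega|_{N_v}=0\}\subset\PP(W)\times\PP(V)$$
is a $\PP^8$-bundle over $\PP(V)$, hence smooth. By {\bf (2.5)(i)} it
projects into $\Delta$. The projection is equivariant, so it is a smooth
morphism over the orbit $\Delta^\circ$, and its fibers there are the
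conics of {\bf (2.5)(ii)}. Therefore the {\it vertex surface}
$$S=S(\Lambda)=I\times_{\PP(W)}\PP(\Lambda)=I\times_\Delta C$$
is a $\PP^1$-bundle over $C$. The spaces $P_c$ spanned by its fibers form
a lagrangian subbundle $\cP\subset V\otimes\cO_C$.

\medskip

A {\it conic} is a subscheme with Hilbert polynomial $2t+1$, that is, a
plane curve of degree $2$. It may be reducible or nonreduced.

\num{3.3}{Lemma}
{\sl Every conic $q\subset\Sigma$ lies on $Q_v$ for exactly one point
$[v]\in\PP(V)$. The same holds for a flat family of conics over a scheme
$T$, with a morphism $T\to\PP(V)$ in place of $[v]$.}

\pf
The bundle $\cU^*|_q$ has rank $3$ and degree $2$, and it is a quotient of
$V\otimes\cO_q$. So it has $h^1=0$ and $h^0=5$, and some $v\ne0$ vanishes
on $q$.

Suppose that two independent vectors $v,w$ vanish on $q$. They lie in a
common lagrangian subspace, hence in the $4$-space $v^\perp\cap w^\perp$.
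The space $N_v\cap N_w\subset v\wedge w\wedge(v^\perp\cap w^\perp)$ then
has dimension at most $2$. This puts the scheme $q$ in a line, which is
impossible.

It follows that in a family $\pi:q\to T$ the map
$V\otimes\cO_T\to\pi_*(\cU^*|_q)$ is a surjection onto a vector bundle of
rank $5$. Its kernel is the required line subbundle. \qed

\num{3.4}{Theorem}
{\sl The projection $S\to\PP(V)$ is a closed embedding, and
$[v]\mapsto X\cap Q_v$ is an isomorphism $S\to\cF(X)$. In particular
{\bf A} holds.}

\pf
The restriction maps $r_v:\Lambda\to N_v^*$ form a map of vector bundles
on $\PP(V)$. Its rank is everywhere at least $2$, since $X$ contains no
quadric surface. Let $D$ be the scheme defined by its $3\times3$ minors.
On $D$ the kernel of $r$ is a line subbundle of $\Lambda\otimes\cO_D$, so
$S$ projects isomorphically onto $D$.

On $D$ the annihilator of $r(\Lambda)$ is a rank $3$ subbundle of $N$. A
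smooth quadric threefold contains no plane, so the plane sections
$X\cap Q_v$ of $Q_v$ form a flat family of conics. This gives a morphism
$D\to\cF(X)$.

Conversely, take a family of conics on $X$, and the morphism
$T\to\PP(V)$ of {\bf (3.3)}. The planes of the conics form a rank $3$
subbundle of the pull-back of $N$ on which $\Lambda$ vanishes. So the
morphism factors through $D$. The family is contained in the pull-back of
the family $X\cap Q_v$, and equals it because both are flat with the same
Hilbert polynomial. With the uniqueness in {\bf (3.3)}, this shows that
the two constructions are inverse to each other. \qed

\sect{\S 4. The vertex surface has invariant $3$}

\num{4.1}{The bundle $F$}
Let $\fg=\big((V\otimes\cO_C)/\cP\big)\otimes K^{-1}$. Its fiber at
$c=[\omega]$ is $(V/P_c)\otimes\C\omega$, and the bracket
$$[v\otimes\omega,\,w\otimes\omega]=2\,(v*_\omega w)\otimes\omega$$
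does not depend on the scaling of $\omega$. By {\bf (2.5)} every fiber of
$\fg$ is isomorphic to $\fsl_2$. If $\kappa$ is the Killing form, the
product $xy=\frac18\kappa(x,y)+\frac12[x,y]$ makes $\cO_C\oplus\fg$ a
bundle of $2\times2$ matrix algebras. The Brauer group of $C$ vanishes by
Tsen's theorem, so this bundle is $\mathcal{E}nd(F)$ for some rank $2$
bundle $F$, and $\fg=\fsl(F)$. We obtain a linear map
$$V\to H^0(\fsl(F)\otimes K),\qquad v\mapsto\bar v .$$
When we work at a point $c=[\omega]$, we trivialize $K_c$ by $\omega$.
Then $v\mapsto\bar v$ is a surjection $V\to\fsl(F_c)$ with kernel $P_c$,
and
\begin{equation}\label{bracket}
\overline{v*w}=\tfrac12(\bar v\bar w-\bar w\bar v).
\end{equation}

A traceless endomorphism $m$ of $F_c$ is the same thing as a quadratic
form $f\mapsto mf\wedge f$ with values in $\det F_c$. The linear forms on
$\fsl(F_c)$ that are isotropic for the dual Killing form are the pairings
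with nilpotent elements; up to scalars these are the evaluations
$m\mapsto mf\wedge f$. So by {\bf (2.5)} the relative Veronese map
identifies $\PP(F)$ with $S$. The embedding
$S\subset\PP(V)\cong\PP(V^*)$ of {\bf (3.4)} becomes
\begin{equation}\label{embedding}
[f]\longmapsto[\,v\mapsto\bar vf\wedge f\,].
\end{equation}

\num{4.2}{Proposition}
{\sl The ruled surface $S=\PP(F)$ has invariant $3$.}

\pf
The invariant $e$ of a ruled surface is at most the genus of its base
\cite{N}, so $e\le3$. After twisting $F$, a minimal section is given by
\begin{equation}\label{extension}
0\to\cO_C\stackrel{s}{\longrightarrow}F\to L\to0,\qquad\deg L=e .
\end{equation}
By (\ref{embedding}), it is embedded in $\PP(V)$ by the sections
$\bar vs\wedge s$ of $L\otimes K$. They lie in the image $R$ of
$H^0(F\otimes K)\to H^0(L\otimes K)$.

Suppose that $e\le2$. We claim that $\dim R\le3$. If $e\le1$, then already
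$h^0(L\otimes K)\le3$. If $e=2$, then $h^0(L\otimes K)=4$, and
(\ref{extension}) does not split because the section is minimal. By Serre
duality the coboundary $H^0(L\otimes K)\to H^1(K)$ is nonzero, and the
claim follows.

So the section is embedded in a plane. A smooth plane curve of genus $3$
is canonically embedded, and therefore the map $C\to\PP(V)$ comes from an
injective linear map $\Lambda\to V$, $\omega\mapsto v(\omega)$. The
expression
$$\omega(v(\omega),\cdot,\cdot)\wedge\alpha(v(\omega),\cdot)$$
is cubic in $\omega$, and by (\ref{vertex}) it vanishes on the quartic
$C$. Hence it vanishes identically, and every form in $\PP(\Lambda)$ has a
vertex. This contradicts {\bf (2.5)(i)}. \qed

\medskip

From now on $F$ is normalized as in (\ref{extension}), so $L=\det F$ has
degree $3$. We write $\hom$ for $\dim\Hom$.

\num{4.3}{Corollary}
{\sl {\bf (i)} The map $V\to H^0(\fsl(F)\otimes K)$ is injective.

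{\bf (ii)} If $\eta$ is a line bundle of degree at most $3$, then
$\hom(F,\eta)\le1$.

{\bf (iii)} If $E$ is stable of rank $2$ and $\det E\cong L\otimes K$,
then $\hom(F,E)\le3$.}

\pf
{\bf (i)} The kernel is $H^0(\cP)$, and
$\cP\cong(\fsl(F)\otimes K)^*\cong\fsl(F)\otimes K^{-1}$. This bundle has
no sections, since $F$ is stable by {\bf (4.2)}.

{\bf (ii)} By {\bf (4.2)}, $F$ has no nonzero map to a line bundle of
degree at most $2$. Let $\deg\eta=3$. The determinant of two maps
$F\to\eta$ is a section of a line bundle of degree $3$, so it vanishes at
some point $c$. A nontrivial combination of the two maps then takes values
in $\eta(-c)$, and so is zero.

{\bf (iii)} Suppose first that $\Hom(L,E)=0$. Then
$\Hom(F,E)\subset H^0(E)$ by (\ref{extension}). Also
$h^1(E)=h^0(E\otimes L^{-1})=0$, so $h^0(E)=\chi(E)=3$. Otherwise, since
$E$ is stable of degree $7$, it contains $L$ as a subbundle with quotient
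$K$. Now $\hom(F,L)=h^0(F)=1$ by {\bf (ii)}, and
$\hom(F,K)=h^1(F)=2$ because $\chi(F)=-1$. So again $\hom(F,E)\le3$. \qed

\sect{\S 5. The threefold $X$ is associate to its surface of conics}

\num{5.1}{The form $\beta_U$}
Let $U\in X$. It is a subalgebra for every $\omega\in\Lambda$, so for
$u,u'\in U$ we may regard $u*u'$ as an element of
$U\otimes\Lambda^*=U\otimes H^0(K)$. Define a map of bundles on $C$ by
\begin{gather*}
\partial:\textstyle\bigwedge^2U\otimes F\to U\otimes F\otimes K,\\
\partial\big((u\wedge u')\otimes f\big)
=(u*u')\otimes f+u\otimes\bar u'f-u'\otimes\bar uf .
\end{gather*}
This is modelled on the Chevalley--Eilenberg differential, with another
coefficient on the bracket. Taking wedge products in both factors, we get
a bilinear form
$$\beta_U(x,y)=x\wedge\partial y$$
on $\bigwedge^2U\otimes F$, with values in $\det U\otimes L\otimes K$.

Given a basis $u_1,u_2,u_3$ of $U$, trivialize $\det U$ by
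$u_1\wedge u_2\wedge u_3$, and put $w_1=u_2\wedge u_3$,
$w_2=u_3\wedge u_1$, $w_3=u_1\wedge u_2$. Since $f\wedge f=0$, the
definition gives
\begin{equation}\label{petri}
\beta_U(w_1\otimes f,\,w_2\otimes f)=\bar u_3f\wedge f,
\end{equation}
and the same with the indices permuted cyclically.

\num{5.2}{Lemma}
{\sl At every point of $C$, the form $\beta_U$ is skew of rank $2$.}

\pf
Fix $c=[\omega]\in C$. At this point the definition of $\beta_U$ makes
sense for all $U\in H_\omega$.

Suppose first that $U\cap P_c=0$, so that $U\to\fsl(F_c)$ is an
isomorphism. Choose the basis of $U$ so that $\bar u_1,\bar u_2,\bar u_3$
are quaternion units:
$$
\bar u_i^2=-1,\qquad
\bar u_1\bar u_2=-\bar u_2\bar u_1=\bar u_3\quad\mbox{and cyclically}.
$$
By (\ref{bracket}) we have $u_2*u_3=u_1$, so
$$
\partial(w_1\otimes f)
=u_1\otimes f+u_2\otimes\bar u_3f-u_3\otimes\bar u_2f
=-\sum_iu_i\otimes\bar u_i\bar u_1f,
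$$
and likewise for $w_2$ and $w_3$. As the $\bar u_i$ are traceless,
$$
\beta_U(w_i\otimes f,\,w_j\otimes f')
=-f\wedge\bar u_i\bar u_jf'=\bar u_if\wedge\bar u_jf' .
$$
Thus $\beta_U$ is the pull-back of the wedge product on $F_c$ under
$w_i\otimes f\mapsto\bar u_if$. So it is skew of rank at most $2$.

The subspaces with $U\cap P_c=0$ form an open subset of the irreducible
variety $H_\omega$, which is nonempty by {\bf (2.5)}. Hence $\beta_U$ is
skew of rank at most $2$ for all $U\in H_\omega$.

It remains to exclude rank $0$ when $U\in X$. In that case (\ref{petri})
gives $\bar u_i=0$ at $c$ for all $i$, so $U=P_c$. Then $U*U=0$, that is,
$\omega$ vanishes on $\bigwedge^2U\wedge V$. So the hyperplane $\omega$ is
tangent to $\Sigma$ at $U$, contrary to the smoothness of $X$. \qed

\medskip

By the lemma,
$$E_U=\big(\textstyle\bigwedge^2U\otimes F\big)/\ker\beta_U$$
is a rank $2$ bundle on $C$, and $\beta_U$ identifies $\det E_U$ with
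$L\otimes K$. For any rank $2$ bundle $E$ with this determinant there is
the {\it Petri map} of Mukai's theory \cite{M3},
$$
\mu:\textstyle\bigwedge^2\Hom(F,E)\to H^0(\fsl(F)\otimes K),\qquad
\mu(\phi\wedge\psi)f\wedge f=\phi f\wedge\psi f .
$$
Its image depends only on the isomorphism class of $E$.

\num{5.3}{Lemma}
{\sl The bundle $E_U$ is stable, $\hom(F,E_U)=3$, and the image of its
Petri map is $\bar U=\{\bar u:u\in U\}$.}

\pf
Let $\phi_i:F\to E_U$ send $f$ to the class of $w_i\otimes f$. By
(\ref{petri}),
$$
\mu(\phi_2\wedge\phi_3)=\bar u_1,\qquad
\mu(\phi_3\wedge\phi_1)=\bar u_2,\qquad
\mu(\phi_1\wedge\phi_2)=\bar u_3 .
$$
These sections are independent by {\bf (4.3)(i)}. So the $\phi_i$ span a
$3$-dimensional space $\Phi$, and $\mu$ maps $\bigwedge^2\Phi$
isomorphically onto $\bar U$.

The bundle $E_U$ has degree $7$. If it were not stable, it would have a
quotient line bundle $\eta$ of degree at most $3$. By {\bf (4.3)(ii)}, two
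independent maps $\phi,\psi\in\Phi$ would take values in the line bundle
$\ker(E_U\to\eta)$. Then $\mu(\phi\wedge\psi)=0$, a contradiction. So
$E_U$ is stable, and $\Phi=\Hom(F,E_U)$ by {\bf (4.3)(iii)}. \qed

\num{5.4}{Theorem}
{\sl For every good $\Lambda$, the map $U\mapsto E_U$ is an isomorphism
from $X$ onto the associate threefold $X_S$ of $S\cong\cF(X)$.}

\pf
The definition of $\beta_U$ uses no basis, so it gives a form on the
bundle $\bigwedge^2\cU\boxtimes F$ over $X\times C$. This form has
constant rank by {\bf (5.2)}, so the $E_U$ fit into a vector bundle on
$X\times C$. By {\bf (5.3)} we get a morphism $X\to X_S$. It is injective,
because $E_U$ determines $\bar U$, and $\bar U$ determines $U$ by
{\bf (4.3)(i)}. By {\bf (4.2)} and Mukai's theorem, $X_S$ is a smooth
irreducible threefold. So the morphism is bijective, and it is an
isomorphism by Zariski's main theorem. \qed

\num{5.5}{Theorem}
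{\sl Let $X$ be a general prime Fano threefold of genus $9$. Then $X$ is
associate to $\cF(X)$, and any ruled surface to which $X$ is associate is
isomorphic to $\cF(X)$. Thus {\bf B} holds.}

\pf
The first assertion is {\bf (5.4)}, and the second follows from it by
counting dimensions. The good nets form an open subset $G$ of the
grassmannian $G(3,W)$, of dimension $33$. By the uniqueness of Mukai's
linear section, the nets that give isomorphic threefolds form one orbit of
$Sp_3$, of dimension at most $21$. The moduli space $\cS$ of ruled
surfaces of invariant $3$ over smooth plane quartics is irreducible of
dimension $12$: there are $6$ moduli for the curve and $6$ for a stable
rank $2$ bundle with fixed determinant of odd degree, and invariant $3$ is
an open condition on such bundles.

By {\bf (5.4)} the surface $S(\Lambda)$ determines $X(\Lambda)$. So the
morphism $G\to\cS$, $\Lambda\mapsto S(\Lambda)$, has fibers of dimension
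at most $21$. It is therefore dominant, and its image contains the
complement of a closed subset $Z$ of dimension at most $11$. Consider the
pairs $(S',\Lambda)\in Z\times G$ with $X_{S'}\cong X(\Lambda)$. They form
a constructible set, since both threefolds vary algebraically and
isomorphisms respect the anticanonical polarization. This set has
dimension at most $11+21<33$, so a general $\Lambda$ occurs in no such
pair.

Let $X=X(\Lambda)$ for such a $\Lambda$, and suppose that $X\cong X_{S'}$.
Then $S'\notin Z$, so $S'\cong S(\Lambda')$ for a good $\Lambda'$. By
{\bf (5.4)} we have $X(\Lambda')\cong X_{S'}\cong X$, and by {\bf (3.4)}
$$S'\cong\cF(X(\Lambda'))\cong\cF(X).$$
Finally, the only rational curves on these surfaces are the fibers, so the
isomorphism induces an isomorphism $C^X\cong C_X$ of the bases. \qed

\num{5.6}{Remark}
The proof also describes the conics in terms of bundles. Let
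$[f]\in\PP(F_c)$. By (\ref{embedding}), a point $U\in X$ lies on the
corresponding conic if and only if $\bar uf\wedge f=0$ for all $u\in U$.
By {\bf (5.3)}, this conic therefore consists of the bundles $E\in X_S$
for which the map $\Hom(F,E)\to E_c$, $\phi\mapsto\phi f$, is not
surjective. A similar description appears in \cite[\S 3.2]{BF}, where the
bundle on $X\times C$ is given first and the ruled surface is derived from
it.

\end{document}
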